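# A Direct Proof of the Tight Uniform-Pricing Guarantee for Min-Buying Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit unit-demand pricing for *min-buying* customers, who take the cheapest item they find acceptable. Cui, Hamilton, Lamperski, and Ganjizadeh Tari recently proved that, under independent regular valuations, a single price earns a fraction $x^\star\approx 0.6986$ of the optimal item-pricing revenue, and that no larger fraction can be guaranteed. Their proof transforms the instance several times to reach a canonical form, and then compares a relaxed recursion with a differential equation. We give a short, self-contained proof of the full theorem that uses neither step. Given any price vector, we select one of its entries by an explicit rule and bound the probability of a sale at that uniform price by a single integral. For tightness, we write down continuous regular instances with $n$ items and show, by a brief induction, that their ratio is at most $(n/(n-1))^2x^\star$.

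*Key words:* unit-demand pricing, min-buying, uniform pricing, regular distributions

## 1. Introduction

A seller with $n$ substitutable items can price each one separately or post one price for all of them. How much the second option loses depends on how customers choose. Under the *min-buying* rule (Rusmevichientong et al. 2006), a customer discards the items whose prices exceed her valuations and buys the cheapest one left. The same revenue arises when one good is offered to $n$ buyers at personal prices and the buyers arrive in the worst order, as in the order-oblivious mechanisms of Chawla et al. (2010).

Cui et al. (2026, Theorem 4) determine the worst-case loss exactly when valuations are independent and regular. The best uniform price retains a fraction $x^\star\approx0.6986$ of the optimal revenue, where $x^\star$ is defined through a linear differential equation. Their proof takes six lemmas, and much of its length goes to reshaping an arbitrary instance until it resembles the worst one. In this paper, we show that the bound can be read directly from the given instance.

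### 1.1. Our Contributions

We reprove both halves of this theorem (cf. Theorem 1), with the same hypotheses and the same constant.

1. First, we prove the guarantee without modifying the instance (cf. Lemma 3). We normalize by the given price vector, instead of by the optimal uniform revenue, and this singles out one uniform price. We then write each item's effect on demand at that price as an integral over the interval of revenue the item adds. The intervals join into one integral, which we bound pointwise. This replaces the reduction to canonical instances, the relaxation to binding constraints, and the comparison of discrete and continuous steps in the earlier proof.

2. Second, we prove tightness with explicit instances that are already continuous (cf. Lemma 4). A suitable grid makes the error a common factor that passes through the revenue recursion. No convergence analysis of sums and products is needed, and we obtain a bound for every $n\ge2$.

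Both arguments use only one-variable calculus and rely on no outside result.

### 1.2. Literature Review

Two streams of work supply the setting and several of our ingredients.

**Uniform Pricing under Min-Buying.** The closest work is Cui et al. (2026), which contains the only earlier proof of Theorem 1 that we know. The theorem, the differential equation (2), and the recursion (1) are theirs. Our proof of Lemma 2 uses their crossing argument for the uniqueness of $x^\star$, and their estimate $(1-u)A'(u)\le1$. Our tight instances have the same general shape as theirs, and we borrow their idea of removing atoms by a quadratic perturbation of the revenue curve. Their results on symmetric valuations are separate, and we do not treat them.

**Anonymous Pricing.** Alaei et al. (2019) compare a single price with the ex ante relaxation. They introduce the reduction to triangular revenue curves, the function $A$ (as $p\mapsto A(1/p)$), and the extremal instance with one large buyer and many small ones. Our Lemma 1 is the inequality underlying their reduction. Jin et al. (2020) and Jin et al. (2019) extend this approach to obtain the tight factor $2.62$ against sequential posted pricing and the optimal auction, respectively. Feng and Jin (2024) observe that many guarantees of this kind need only a weaker condition, which they call quasi-regularity.

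### 1.3. Paper Outline

Section 2 fixes notation and records two basic facts. Section 3 states and proves the theorem, and Section 4 concludes. The Appendix contains the short proofs of Lemmas 1 and 2.

## 2. Model and Preliminaries

The items are indexed by $[n]:=\{1,\dots,n\}$. A customer's valuations $V_1,\dots,V_n$ are independent and non-negative, with continuous distribution functions $F_1,\dots,F_n$. At non-negative prices $\mathbf p=(p_1,\dots,p_n)$ she pays $\min\{p_k:V_k\ge p_k\}$, or nothing if this set is empty. We write $\mathcal R_{DP}(\mathbf p)$ for her expected payment. A uniform price $t$ earns

$$
\mathcal R_{UP}(t)=t\Big(1-\prod_{k=1}^nF_k(t)\Big).
$$

The optimal differentiated and uniform revenues, $\mathcal R_{DP}$ and $\mathcal R_{UP}$, are the suprema of these two functions. A distribution $F$ is *regular* if its revenue curve $\mathcal R_F(q):=qF^{-1}(1-q)$ is concave on $(0,1)$, where $F^{-1}$ is the quantile function.

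### 2.1. Preliminaries

Fix a price vector and index the items from most to least expensive, so that $p_1\ge\dots\ge p_n$. Let $q_k:=1-F_k(p_k)$, and suppose that every $q_k<1$. In particular, all prices are positive.

Let $C_k$ be the revenue when only items $1,\dots,k$ are offered, so that $C_0=0$ and $C_n=\mathcal R_{DP}(\mathbf p)$. Item $k$ is the cheapest of these items, and hence $C_k=q_kp_k+(1-q_k)C_{k-1}$. Equivalently,

$$
C_k-C_{k-1}=a_k(1-\rho_k),\qquad\text{where}\quad a_k:=\frac{p_kq_k}{1-q_k},\quad \rho_k:=\frac{C_k}{p_k}. \tag{1}
$$

Under regularity, the number $a_k$ also controls the demand for item $k$ at every lower price.

**Lemma 1 (Demand at Lower Prices).** *If $F_k$ is regular, then $F_k(t)\le t/(t+a_k)$ for $0<t\le p_k$.*

## 3. Uniform Pricing vs. Differentiated Pricing

In this section, we define the constant $x^\star$, state the theorem, and prove its two halves in turn.

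### 3.1. Independent Regular Valuations

Put $A(u):=-\log(1-u^2)/u$ for $u\in(0,1)$, and $A(0):=0$. Let $c$ be the solution on $[0,1)$ of

$$
c'(u)=A'(u)\big(1-u\,c(u)\big),\qquad c(0)=1. \tag{2}
$$

We need only the following properties of these functions.

**Lemma 2 (Properties of $A$ and $c$).** *The function $A$ has a positive derivative, and $u\,c(u)=1$ has a unique solution $x^\star\in(0,1)$. On $[0,x^\star]$, both $c(u)$ and $u\,c(u)$ are strictly increasing, and*

$$
c(y)-c(u)\le y\,c(y)-u\,c(u)\qquad\text{for }0\le u\le y\le x^\star. \tag{3}
$$

Cui et al. (2026) compute $x^\star\approx0.6986$. The decimal value plays no part in the proofs.

**Theorem 1 (Independent and Regular Valuations; Cui et al. 2026).** *For min-buying customers with independent, continuous, regular valuations,*

$$
\mathcal R_{UP}\ge x^\star\,\mathcal R_{DP}.
$$

*No larger constant is valid for all such instances.*

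### 3.2. Proof of Theorem 1

The inequality follows from Lemma 3 below by taking the supremum over price vectors. Tightness follows from Lemma 4 by letting $n$ grow.

#### 3.2.1. The Revenue Guarantee

**Lemma 3 (One of the Posted Prices Suffices).** *Under the hypotheses of Theorem 1, every price vector $\mathbf p$ has an entry $p_m$ with $\mathcal R_{UP}(p_m)\ge x^\star\,\mathcal R_{DP}(\mathbf p)$.*

For intuition, plot the points $(1/p_k,C_k)$ up to the index where $C_k$ peaks. Changing the unit of money slides each point along a hyperbola. We choose the unit in which no point is above the graph of $c$ and one point, $(x,c(x))$, is on it. The differentiated revenue is then at most $1/x^\star$, and it remains to show that the uniform price $1/x$ sells with probability at least $x$.

To do so, we spread $-\log\Pr(\text{no sale})$ over the revenue interval $[0,c(x)]$. The first unit of revenue accounts for at least $\log(1+x)$, however many items produce it. The rest accounts for at least $xA(x)$. These two terms sum to exactly $-\log(1-x)$.

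*Proof of Lemma 3.* If some $q_k=1$, the customer never pays more than $p_k=\mathcal R_{UP}(p_k)$, and we are done. The claim is also trivial if $\mathcal R_{DP}(\mathbf p)=0$. We may therefore use the notation of Section 2.1 and assume $C_n>0$.

*Choosing the price.* Let $N$ be the first index at which $C_k$ is largest. Then $C_N>C_{N-1}$, so $\rho_N<1$ by (1). For $k\in[N]$ we have $C_k\le C_N$ and $p_k\ge p_N$, and thus $0\le\rho_k\le\rho_N<1$. By (1) again, $0=C_0\le C_1\le\dots\le C_N$.

For $k\in[N]$, use Lemma 2 to define $y_k\in[0,x^\star)$ by $y_kc(y_k)=\rho_k$, so that

$$
C_k=p_ky_k\cdot c(y_k).
$$

Let $m\in[N]$ maximize $p_ky_k$. The maximum is positive because $C_N>0$. Multiplying all prices and valuations by a positive constant preserves regularity, every $\rho_k$ and $y_k$, and the claim. So we may assume $p_my_m=1$. Writing $x:=y_m=1/p_m\in(0,x^\star)$, we have

$$
C_k\le c(y_k)\quad\text{for }k\in[N],\qquad C_m=c(x). \tag{4}
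$$

In particular, $\mathcal R_{DP}(\mathbf p)\le C_N\le c(x^\star)=1/x^\star$. It now suffices to prove $\mathcal R_{UP}(p_m)\ge1$.

*Bounding the probability of a sale.* Define a positive function $d$ on $(0,c(x)]$ by

$$
d(z):=1-\rho_k+x(C_k-z)\qquad\text{for }C_{k-1}<z\le C_k,\quad k\in[m].
$$

By (1),

$$
\int_{C_{k-1}}^{C_k}\frac{x\,dz}{d(z)}=\log\Big(1+\frac{x(C_k-C_{k-1})}{1-\rho_k}\Big)=\log(1+a_kx). \tag{5}
$$

For $z\in(C_{k-1},C_k]$ and any $u\in[0,y_k]$,

$$
\begin{aligned}
d(z)&\le 1-y_kc(y_k)+x\big(c(y_k)-c(u)\big)+x\big(c(u)-z\big)\\
&\le 1-u\,c(u)+x\big(c(u)-z\big),
\end{aligned}
$$

where the first inequality uses (4), and the second uses $0<x<1$ and (3). When $z\le1$, we take $u=0$. When $z>1$, we take the $u\in(0,x]$ with $c(u)=z$. This choice satisfies $u\le y_k$ because $z\le C_k\le c(y_k)$. We obtain two bounds that no longer involve $k$:

$$
d(z)\le1+x(1-z)\quad\text{for }0<z\le1,\qquad d(c(u))\le1-u\,c(u)\quad\text{for }0<u\le x. \tag{6}
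$$

Items $1,\dots,m$ have prices at least $p_m=1/x$. Applying Lemma 1 to them, and then (5), (6), and (2), gives

$$
\begin{aligned}
-\log\prod_{k=1}^nF_k(p_m)&\ge\sum_{k=1}^m\log(1+a_kx)=\int_0^{c(x)}\frac{x\,dz}{d(z)}\\
&\ge\int_0^1\frac{x\,dz}{1+x(1-z)}+\int_0^x\frac{x\,c'(u)\,du}{1-u\,c(u)}\\
&=\log(1+x)+xA(x)=-\log(1-x).
\end{aligned}
$$

(The left side is read as $+\infty$ if the product vanishes.) The uniform price $p_m$ therefore sells with probability at least $x$, and $\mathcal R_{UP}(p_m)\ge p_mx=1$. $\square$

#### 3.2.2. Tightness of Theorem 1

The bounds in (6) suggest where the worst case lies. One expensive item should supply the first unit of revenue, and many small items should then follow the graph of $c$. We space these items evenly in the quantity $u\,c(u)$.

**Lemma 4 (Nearly Tight Instances).** *Let $n\ge2$ and $\delta:=1/(n-1)$. There are $n$ independent, bounded, absolutely continuous, regular valuations for which*

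$$
\mathcal R_{UP}\le1+\delta\qquad\text{and}\qquad\mathcal R_{DP}\ge\frac1{(1+\delta)\,x^\star}.
$$

*Proof of Lemma 4.* Define $0=x_1<x_2<\dots<x_n=x^\star$ by $x_kc(x_k)=(k-1)\delta$. Set

$$
p_k:=1/x_k,\qquad a_k:=A(x_k)-A(x_{k-1})>0\qquad\text{for }k\ge2.
$$

For the first item, set $a_1:=1$ and $p_1:=p_2$, and note that $p_1=c(x_2)/\delta\ge1/\delta$. With $U_1,\dots,U_n$ independent and uniform on $(0,1)$, let

$$
V_k:=Q_k(U_k),\qquad Q_k(q):=\min\Big\{\frac{a_k(1-q)}{q},\ p_k(1+\delta-\delta q)\Big\}.
$$

Both branches have slope at most $-\min\{a_k,\delta p_k\}<0$. Hence $Q_k$ is continuous and strictly decreasing with a Lipschitz inverse, and $F_k$ is absolutely continuous. The revenue curve $qQ_k(q)$ is a minimum of two concave functions, so $F_k$ is regular.

The first branch alone would give the distribution function $t/(t+a_k)$, and the second lies strictly between $p_k$ and $(1+\delta)p_k$. Therefore

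$$
V_k<(1+\delta)p_k,\qquad F_k(t)\ge\frac t{t+a_k}\ \text{ for }t>0,\text{ with equality if }t\le p_k. \tag{7}
$$

The equality at $t=p_k$ shows that $a_k$ has the same meaning here as in (1).

*Uniform pricing.* A price $t\le1+\delta$ earns at most $1+\delta$. Any higher price has the form $t=(1+\delta)/x$ with $x\in(0,1)$. Let $j$ be the last index with $x_j\le x$. By (7), $F_k(t)=1$ for $k>j$, and $F_k(t)\ge1/(1+a_kx)\ge e^{-a_kx}$ for every $k$. Since $a_1=1$ and $\sum_{k=2}^ja_k=A(x_j)\le A(x)$,

$$
\prod_{k=1}^nF_k(t)\ge\frac{e^{-xA(x)}}{1+x}=1-x.
$$

Thus $\mathcal R_{UP}(t)\le tx=1+\delta$.

*Differentiated pricing.* We show by induction that the prices $p_1,\dots,p_n$ give $c(x_k)\le(1+\delta)C_k$. For $k=1$, this holds because $c(x_1)=1$ and $C_1=1/(1+1/p_1)\ge1/(1+\delta)$. For $k\ge2$, we have $u\,c(u)\ge x_kc(x_k)-\delta$ on $[x_{k-1},x_k]$. Integrating (2) over this interval yields

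$$
c(x_k)-c(x_{k-1})\le a_k\big(1+\delta-x_kc(x_k)\big).
$$

Rearranging, and then using the induction hypothesis and (1),

$$
c(x_k)\le\frac{c(x_{k-1})+(1+\delta)a_k}{1+a_kx_k}\le(1+\delta)\,\frac{C_{k-1}+a_k}{1+a_kx_k}=(1+\delta)C_k.
$$

At $k=n$, this gives $1/x^\star\le(1+\delta)C_n\le(1+\delta)\mathcal R_{DP}$. $\square$

These instances satisfy $\mathcal R_{UP}/\mathcal R_{DP}\le(n/(n-1))^2x^\star$, and the right side tends to $x^\star$. This completes the proof of Theorem 1.

## 4. Conclusion

We have derived the tight guarantee for uniform pricing under min-buying from one integral estimate and one induction. The proof also identifies a good uniform price: it is the posted price that maximizes $p_ky_k$. A seller can compute it from the current prices and their acceptance probabilities, with no other knowledge of the distributions.

Regularity enters the guarantee only through Lemma 1. The same bound therefore holds for all continuous distributions for which $t(1-F(t))/F(t)$ is non-increasing, which is a form of the quasi-regularity of Feng and Jin (2024). It would be interesting to know whether integrating over revenue can also remove the extremal reductions from other analyses of anonymous pricing.

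## Appendix. Omitted Proofs

*Proof of Lemma 1.* The claim is trivial if $q_k=0$ or $F_k(t)=0$. Otherwise, $s:=1-F_k(t)$ satisfies $0<q_k\le s<1$. Concavity makes $\mathcal R_{F_k}$, and hence $F_k^{-1}$, continuous on $(0,1)$, so $F_k$ takes each value in $(0,1)$ exactly once. Thus $\mathcal R_{F_k}(s)=ts$ and $\mathcal R_{F_k}(q_k)=p_kq_k$. Because $\mathcal R_{F_k}$ is non-negative and concave, $\mathcal R_{F_k}(q)/(1-q)$ is non-decreasing. Hence $ts/(1-s)\ge a_k$, which rearranges to $1-s\le t/(t+a_k)$. $\square$

*Proof of Lemma 2.* Since $A(u)=\sum_{j\ge1}u^{2j-1}/j$, we have $A'(u)=\sum_{j\ge1}(2-1/j)u^{2j-2}$. Therefore, on $[0,1)$,

$$
1\le A'(u)\le1+2u^2+2u^4+\cdots\le1+u+u^2+u^3+\cdots=\frac1{1-u}.
$$

Equation (2) is linear with continuous coefficients, so it has a unique solution on $[0,1)$. This solution is strictly increasing as long as $u\,c(u)<1$. If that held on all of $[0,1)$, then $u\,c(u)\ge u\,c(1/2)>1$ for $u$ near $1$, a contradiction. So $u\,c(u)=1$ has a first solution $x^\star\in(0,1)$, and both $c(u)$ and $u\,c(u)$ are strictly increasing on $[0,x^\star]$. At any solution, $c'(u)=0$ and $(u\,c(u))'=c(u)>0$. Hence $u\,c(u)$ can meet the level $1$ only by crossing it upward, and so it meets it only once.

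Finally, on $[0,x^\star]$ we have $(1-u)c'(u)\le(1-u)A'(u)\le1\le c(u)$. This says that $c'(u)\le(u\,c(u))'$, and integrating gives (3). $\square$
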